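# A short proof of metastability for the strongly anisotropic Kawasaki lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldassarri and Nardi determined the metastable state, the nucleation time and a gate for the two-dimensional lattice gas with $U_1>2U_2$ under Kawasaki dynamics. Their proof rests on a long case analysis of single moves. We replace it by a counting argument with two cases, based on the number of particles and the number of occupied columns. All model-dependent statements are proved from scratch.

## 1. The model and the theorem

Let $\Lambda_0=\{1,\dots,M\}^2$ and $\Lambda=\{0,\dots,M+1\}^2$, and call $\Lambda\setminus\Lambda_0$ the *ring*. A configuration is a set $\eta\subseteq\Lambda$ of particles. A *bond* is a pair of particles at adjacent sites of $\Lambda_0$. A particle is *free* if it belongs to no bond. The energy is

$$H(\eta)=\Delta|\eta|-U_1\,\#\{\text{horizontal bonds}\}-U_2\,\#\{\text{vertical bonds}\}.$$

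A *move* is the jump of a particle to an adjacent vacant site of $\Lambda$, or the creation or annihilation of a particle in the ring. The discrete-time Kawasaki chain makes each move $\eta\to\eta'$ with probability $q\,e^{-\beta[H(\eta')-H(\eta)]_+}$ and otherwise stays put. The normalising constant $q>0$ depends only on $M$. We write $\mathbf 0=\emptyset$ and $\mathbf 1=\Lambda_0$, and $\tau_A$ for the hitting time of $A$.

The *height* of a path of moves is the largest energy on it. Let $\Phi(\eta,\xi)$ be the least height of a path from $\eta$ to $\xi$, and call a path attaining it *optimal*. Moves can be reversed, so $\Phi$ is symmetric. The *stability level* of $\eta$ is

$$V_\eta=\min\{\Phi(\eta,\xi):H(\xi)<H(\eta)\}-H(\eta).$$

Put $\varepsilon=U_1+U_2-\Delta$. We assume that $\varepsilon>0$ and that, for some integer $\ell\ge6$,

$$U_1>2U_2,\qquad \varepsilon(\ell-1)<U_2<\varepsilon\ell,\qquad M\ge\frac{U_1+U_2}{\varepsilon\ell-U_2}.\tag{1}$$

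This includes the regime of [BN], where $U_2/\varepsilon$ is a large non-integer, $\ell$ is called $l_2^*$, and the box is sufficiently large. Note that (1) gives $\varepsilon M>U_1+U_2$ and hence $M>2\ell$. Set

$$n=(2\ell-1)(\ell-1)=\ell(2\ell-3)+1,\qquad \Gamma=U_1(\ell+1)+U_2(2\ell-1)-\varepsilon(n+1).$$

This is the constant $\Gamma$ of [BN].

An $a\times b$ rectangle has $a$ columns and $b$ rows. Let $\mathcal P_2$ be the set of configurations consisting of one free particle and a connected cluster of $n$ particles, where the cluster has a $(2\ell-2)\times\ell$ circumscribed rectangle and meets each of its rows and columns in an interval. The critical set of [BN] is a larger set $\mathcal P=\mathcal P_1\cup\mathcal P_2$; see Section 8.

**Theorem** ([BN, Theorems 2.2–2.4]). *Assume (1).*

**(a) Metastable state.** *The unique minimiser of $H$ is $\mathbf 1$. Moreover $V_{\mathbf 0}=\Phi(\mathbf 0,\mathbf 1)=\Gamma$, and $V_\eta<\Gamma$ for all $\eta\ne\mathbf 0,\mathbf 1$.*

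**(b) Transition time.** *Let $T_\beta=\inf\{k\ge1:\mathbb P_{\mathbf 0}(\tau_{\mathbf 1}\le k)\ge1-e^{-1}\}$. For all $\delta,t>0$, as $\beta\to\infty$,*

$$\mathbb P_{\mathbf 0}\big(e^{\beta(\Gamma-\delta)}\le\tau_{\mathbf 1}\le e^{\beta(\Gamma+\delta)}\big)\to1,\qquad \beta^{-1}\log\mathbb E_{\mathbf 0}\tau_{\mathbf 1}\to\Gamma,$$

$$\mathbb P_{\mathbf 0}(\tau_{\mathbf 1}>tT_\beta)\to e^{-t},\qquad \mathbb E_{\mathbf 0}\tau_{\mathbf 1}/T_\beta\to1.$$

**(c) Gate.** *Every optimal path from $\mathbf 0$ to $\mathbf 1$ meets $\mathcal P_2$, and hence $\mathcal P$. Every element of $\mathcal P_2$ has energy $\Gamma$ and lies on such a path. For some $\gamma>0$ and all large $\beta$,*

$$\mathbb P_{\mathbf 0}(\tau_{\mathcal P}>\tau_{\mathbf 1})\le\mathbb P_{\mathbf 0}(\tau_{\mathcal P_2}>\tau_{\mathbf 1})\le e^{-\gamma\beta}.$$

## 2. Previous work and what is new

The isotropic model was treated by den Hollander, Olivieri and Scoppola [HOS] and by Bovier, den Hollander and Nardi [BHN]. Weak anisotropy was treated by Nardi, Olivieri and Scoppola [NOS]. The theorem above is due to Baldassarri and Nardi [BN], whose sequel [BN2] builds on it to describe the minimal gates and obtain sharp asymptotics. I know of no other proof.

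The difficult step is the bound $\Phi(\mathbf 0,\mathbf 1)\ge\Gamma$ together with its equality case. In [BN] it is obtained by examining all exits from a set defined through the two projections of the non-free particles. One move can change the sum of these projections by any amount from $-5$ to $5$. The resulting analysis takes seven propositions, several lemmas and an appendix, and it imports further lemmas from [NOS].

What is new here is the proof, which is simpler in three places.

1. **Lower bound and gate.** We count all particles, free or not, and we project in one direction only. A move then changes each of our two statistics by at most one, and only two kinds of move matter (Section 4).
2. **Upper bound.** We grow a flat rectangle and turn one column into a row, once. No sequence of domino shapes has to be constructed and optimised over (Section 5).
3. **Absence of other deep wells.** Kawasaki moves simulate the addition or deletion of any particle at bounded cost. No classification of local minima is needed (Section 6).

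The overall scheme is that of Manzo, Nardi, Olivieri and Scoppola [MNOS]. As in [BN], their model-independent theorem turns (a) into (b). Formula (2) below is the perimeter formula of [NOS], and the column-to-row motion is the one in [NOS, BN]. Our cut was suggested by the vacancy condition in [BN, Definition 3.5] and by the cut at fixed particle number used in the isotropic case. Lemma 6 is the familiar moving-particle argument for exclusion processes.

The paper [BN] also has a separate statement on the fate of rectangular initial states, which is not used for the theorem above. Section 8 recovers it for all rectangles joined to $\mathbf 0$ or $\mathbf 1$ below height $\Gamma$, which are those to which the argument in [BN] applies. I do not prove it for the others.

## 3. Runs

A *horizontal run* is a maximal set of particles joined by horizontal bonds. A particle with no horizontal bond is a run by itself. *Vertical runs* are defined in the same way. For a configuration, let

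- $N$ be the number of particles;
- $r$ and $c$ be the numbers of horizontal and vertical runs;
- $w$ be the number of occupied columns of $\Lambda_0$ plus the number of ring particles.

Thus each ring particle counts as a column of its own. There are $N-r$ horizontal bonds and $N-c$ vertical bonds, so

$$H=U_1r+U_2c-\varepsilon N.\tag{2}$$

The particles of one column lie in distinct horizontal runs, and each occupied column contains a vertical run. Hence

$$N\le rw,\qquad w\le c.\tag{3}$$

An $a\times b$ rectangle in $\Lambda_0$ has energy $h(a,b)=U_1b+U_2a-\varepsilon ab$. By (1), $h(a,\ell-1)$ is strictly increasing in $a$ and $h(a,\ell)$ is strictly decreasing in $a$. Direct substitution gives

$$\Gamma=h(2\ell-1,\ell-1)+2U_1-\varepsilon=h(2\ell-2,\ell)+\Delta+\varepsilon(\ell-1).\tag{4}$$

The first expression shows that

$$\Gamma>U_1(\ell+1)-\varepsilon>\ell U_1.\tag{5}$$

Say that $\zeta$ *spans* a rectangle $R$ if $\zeta\subseteq R$, $\zeta$ contains a full row and a full column of $R$, and $\zeta$ meets every row and column of $R$ in an interval.

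**Lemma 1.** *A configuration with $rc-N<\min(r,c)$ spans a $c\times r$ rectangle. In particular, a nonempty configuration with $N=rc$ is a rectangle.*

*Proof.* Particles correspond bijectively to intersecting pairs of a horizontal and a vertical run. So exactly $rc-N$ pairs are disjoint. Hence some horizontal run meets all vertical runs, and some vertical run meets all horizontal runs. The vertical runs therefore lie one in each column of the first run, and the horizontal runs lie one in each row of the second. ∎

Since $\ell(2\ell-2)-n=\ell-1$, Lemma 1 gives

$$\mathcal P_2=\{\zeta\text{ plus one free particle}:\ (N,r,c)(\zeta)=(n,\ell,2\ell-2)\}.\tag{6}$$

Each such $\zeta$ spans a $(2\ell-2)\times\ell$ rectangle. By (2), $H=\Gamma$ on $\mathcal P_2$.

## 4. The lower bound and the gate

Call a configuration **dense** if

$$N>n\qquad\text{and}\qquad N\ge(\ell-1)w+2.$$

Then $\mathbf 1$ is dense and $\mathbf 0$ is not.

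**Proposition 2.** *Let $\eta\to\eta'$ be a move such that $\eta$ is not dense, $\eta'$ is dense, and $H(\eta),H(\eta')\le\Gamma$. Then $\eta\in\mathcal P_2$.*

*Proof.* The symbols $N,r,c,w$ without an argument refer to $\eta$.

**Case 1: a particle is created.** Each of $N,r,c,w$ increases by one. Since $\eta'$ is dense, $N\ge n$ and $N\ge(\ell-1)w+\ell$. Since $\eta$ is not dense, $N=n$. It follows that $w\le2\ell-3$, so $N>\ell w$. By (3), $r=\ell+k$ with $k\ge1$. Moreover,

$$(\ell+k)(2\ell-3-2k)<n\le rc,$$

so $c\ge2\ell-2-2k$. By (2),

$$H(\eta')-\Gamma=U_1k+U_2(c-2\ell+2)\ge k(U_1-2U_2)>0.$$

This case is therefore impossible.

**Case 2: a particle $x$ jumps or is annihilated.** Now $N\ge N(\eta')>n$. Since $\eta'$ is dense and $\eta$ is not,

$$(\ell-1)w(\eta')+2\le N\le(\ell-1)w+1.\tag{7}$$

Thus the move decreases $w$, so $x$ is in the ring or alone in its column of $\Lambda_0$. Put $\zeta=\eta\setminus\{x\}$. As $w(\zeta)\le w(\eta')$, (7) gives $N(\zeta)>(\ell-1)w(\zeta)$. Hence some column of $\zeta$ contains at least $\ell$ particles.

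We claim that $r\ge\ell+1$. If $x$ is free this is clear, because $x$ is an additional run.

If $x$ is not free, it lies in $\Lambda_0$ and has a horizontal bond. To decrease $w$, it must jump to a site $y\in\Lambda_0$ in another occupied column, say on its right. Its bond is then on its left, and $r(\zeta)=r$. Let $\zeta_+$ be the part of $\zeta\cap\Lambda_0$ to the right of the column of $x$, and let $\zeta_-=\zeta\setminus\zeta_+$. Both parts are nonempty, no bond joins them, and one of them has at least $\ell$ horizontal runs. This proves the claim.

From $n<N\le(\ell-1)w+1$ we get

$$0\le N-n-1\le(\ell-1)(w-2\ell+1).$$

Therefore, by (2),

$$0\ge H(\eta)-\Gamma\ge U_1(r-\ell-1)+U_2(c-w)+\big(U_2-\varepsilon(\ell-1)\big)(w-2\ell+1).$$

All three terms on the right are nonnegative, so they vanish. This gives

$$r=\ell+1,\qquad c=w=2\ell-1,\qquad N=n+1.$$

In particular $N(\zeta)=n$ and $c(\zeta)=2\ell-2$. If $x$ is free, then $\eta\in\mathcal P_2$ by (6).

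Suppose finally that $x$ is not free. Then one of $\zeta_\pm$ has $\ell$ horizontal runs, and the other is a single run, of length $m\ge1$ say. By (3),

$$n\le m+\ell(2\ell-2-m)=n-(\ell-1)(m-1).$$

So equality holds, and both parts are rectangles by Lemma 1. The vacant site $y$ is in a column of the rectangle $\zeta_+$, so it lies above or below that rectangle. The jump thus breaks a horizontal bond, creates no horizontal bond, and creates at most one vertical bond. Hence $H(\eta')\ge\Gamma+U_1-U_2>\Gamma$, a contradiction. ∎

Every path from $\mathbf 0$ to $\mathbf 1$ contains a move from a non-dense configuration to a dense one. Consequently:

$$\text{every path from $\mathbf 0$ to $\mathbf 1$ of height at most $\Gamma$ meets $\mathcal P_2$, and }\ \Phi(\mathbf 0,\mathbf 1)\ge\Gamma.\tag{8}$$

## 5. The upper bound

Suppose that every nonempty row of $\zeta\subseteq\Lambda_0$ is an interval. A particle can then be created in the ring and brought along a row to any vacant site $x$. An extra particle never adds more than $\Delta$ to the energy, so

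$$\Phi(\zeta,\zeta\cup\{x\})\le H(\zeta)+\Delta.\tag{9}$$

**Lemma 3.** *If $\zeta$ spans $R\subseteq\Lambda_0$, then $\Phi(\zeta,R)\le H(\zeta)+\Delta$.*

*Proof.* Fix the site where a full row and a full column cross. Using (9), fill the vacancies of $R$ in order of increasing lattice distance from this site. Each new particle gains a horizontal and a vertical bond. So the energy decreases with each addition, and the rows remain intervals. ∎

A rectangle with one particle attached to a side spans the next larger rectangle. Thus, inside $\Lambda_0$, an $a\times b$ rectangle can gain

$$\begin{aligned}&\text{a column, by a path of height at most }h(a,b)+\Delta+U_2-\varepsilon,\\&\text{a row, by a path of height at most }h(a,b)+\Delta+U_1-\varepsilon.\end{aligned}\tag{10}$$

**Proposition 4.** *Let $R\subseteq\Lambda_0$ be an $a\times b$ rectangle.*

1. *If $b\le\ell-1$ and $a\le2\ell-1$, then $\Phi(\mathbf 0,R)<\Gamma$.*
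2. *If $b=\ell$ and $\ell\le a\le2\ell-2$, then $\Phi(\mathbf 0,R)\le\Gamma$. The inequality is strict if $a<2\ell-2$.*
3. *If $b=\ell$ and $a\ge2\ell-2$, then $\Phi(R,\mathbf 1)<\Gamma$.*

*Proof.* **1.** Build the first column from bottom to top, one particle at a time. Throughout, $r\le\ell-1$ and $c\le2$, so $H<\ell U_1<\Gamma$. Then add columns by (10). For $a'\le2\ell-2$ we have $\varepsilon a'<2U_2<U_1$, so

$$h(a',b)\le h(a',\ell-1)<h(2\ell-1,\ell-1).$$

Also $\Delta+U_2-\varepsilon<2U_1-\varepsilon$. By (4), the path stays below $\Gamma$.

**2.** Since $a<M$, we may translate and reflect coordinates so that $R=[1,a]\times[1,\ell]$ and column $a+1$ lies in the interior of the box. Put

$$E=h(a+1,\ell-1)+2U_1-\varepsilon.$$

By (4), $E\le\Gamma$, with strict inequality if $a<2\ell-2$. By part 1, it suffices to join $R'=[1,a+1]\times[1,\ell-1]$ to $R$ at height at most $E$.

We move a train of $\ell$ particles around the upper right corner of $Q=[1,a]\times[1,\ell-1]$. Its track consists of the sites

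$$t_j=(a+1,j),\qquad t_{\ell+j}=(a+1-j,\ell)\qquad(1\le j\le\ell).$$

First add $t_\ell$ to $R'$ using (9), at height at most $H(R')+\Delta<E$. The train now occupies $t_1,\dots,t_\ell$. Advance it $\ell$ times, each time moving its particles one step along the track, front particle first. Every configuration visited has the form $S_i\setminus\{t_j\}$, where

$$S_i=Q\cup\{t_i,\dots,t_{i+\ell}\},\qquad 1\le i\le\ell,\quad i\le j\le i+\ell.$$

The set $S_i$ has $(r,c)=(\ell,a+1)$. In it, $t_j$ has at most one horizontal bond if $j<\ell$, and at most one vertical bond if $j\ge\ell$. So deleting $t_j$ increases at most one of $r$ and $c$, and by at most one. The particle number is $(a+1)(\ell-1)+1$, so (2) gives $H\le E$.

The final configuration $Q\cup\{t_{\ell+1},\dots,t_{2\ell}\}$ spans $R$ and has energy $E-U_1-U_2<E-\Delta$. Lemma 3 completes the path.

**3.** Add columns until the width is $M$. Since $h(\cdot,\ell)$ decreases, (10) and (4) bound the height by

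$$h(2\ell-2,\ell)+\Delta+U_2-\varepsilon=\Gamma-(\varepsilon\ell-U_2)<\Gamma.$$

Then add rows. Since $\varepsilon M>U_1$, the function $h(M,\cdot)$ decreases. By (1), $h(M,\ell)\le U_1\ell-U_1-U_2$. By (10) and (5), the height is at most $U_1(\ell+1)-2\varepsilon<\Gamma$. ∎

Parts 2 and 3 with $a=2\ell-2$, together with (8), give

$$\Phi(\mathbf 0,\mathbf 1)=\Gamma.\tag{11}$$

## 6. There are no other deep wells

A *flip* adds or deletes one particle anywhere in $\Lambda$. We first lower the energy by flips, and then simulate flips by moves.

**Lemma 5.** *From any $\eta\ne\mathbf 0,\mathbf 1$, some sequence of flips reaches an energy below $H(\eta)$ while staying below $H(\eta)+U_1$.*

*Proof.* If there is a ring particle, delete it. Otherwise let $I$ be a vertical run in the leftmost occupied column.

Suppose that $|I|\le\ell-1$. Delete $I$ from top to bottom. Each deletion breaks at most one bond of each direction, so it costs at most $\varepsilon$. The last breaks no vertical bond, so it costs at most $\varepsilon-U_2$. As $\varepsilon|I|<U_2$, this sequence works.

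Suppose that $|I|\ge\ell$. Take a maximal rectangle $R$ with $I\subseteq R\subseteq\eta$. Then $R\ne\Lambda_0$.

- If $R$ has width less than $M$, let $J\subseteq\Lambda_0$ be a segment that extends $R$ by one column, and put $U=U_2$.
- Otherwise let $J\subseteq\Lambda_0$ extend $R$ by one row, and put $U=U_1$.

In both cases $\varepsilon|J|>U$, and $J\not\subseteq\eta$ by maximality. Fill the vacancies of $J$, always choosing one next to an occupied site of $J$ if there is such a site. Each addition of this kind lowers the energy by at least $\varepsilon$. If $J$ is initially empty, the first addition costs at most $U-\varepsilon$, and the total change is at most $U-\varepsilon|J|<0$. ∎

**Lemma 6.** *If $x\in\xi$, then $\Phi(\xi\setminus\{x\},\xi)<H(\xi)+5U_1$.*

*Proof.* List $x$ and the particles of $\xi$ to its left in the same row as $x=z_0,z_1,\dots,z_k$, from right to left. Starting from $\xi\setminus\{x\}$, slide the particle at $z_1$ to $z_0$, then the one at $z_2$ to $z_1$, and so on. Finally create a particle at the left end of the row and slide it to $z_k$.

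Each configuration on this path arises from $\xi$ by at most two deletions and one addition. A deletion costs at most $2U_1+2U_2-\Delta$, and an addition costs at most $\Delta$. The total is at most $3U_1+3U_2+\varepsilon<5U_1$. ∎

The two lemmas, (5) and $\ell\ge6$ give

$$V_\eta<6U_1<\Gamma\qquad\text{for all }\eta\ne\mathbf 0,\mathbf 1.\tag{12}$$

Lemma 6 also shows that the chain is irreducible.

## 7. Proof of the theorem

We use two standard facts. They hold for every irreducible Metropolis chain on a finite set $\mathcal X$ whose energy and symmetric proposal kernel do not depend on $\beta$.

**Fact A** ([MNOS, Theorems 3.1, 4.1, 4.9 and 4.15]). *Suppose that $H$ has a unique minimiser $s$, and that $m$ is the unique maximiser of the stability level on $\mathcal X\setminus\{s\}$. Then the four limits in (b) hold with $m,s,V_m$ in place of $\mathbf 0,\mathbf 1,\Gamma$.*

**Fact B.** *Let $\eta\ne\xi$ and $B=\{\sigma:H(\sigma)>\Phi(\eta,\xi)\}$. Then $\mathbb P_\eta(\tau_B<\tau_\xi)\le e^{-\gamma\beta}$ for some $\gamma>0$ and all large $\beta$.*

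For completeness, here is the usual proof of Fact B for our chain. Give each move $\sigma\to\sigma'$ the conductance $q\,e^{-\beta\max(H(\sigma),H(\sigma'))}$. Decomposing into excursions from $\eta$ bounds the probability by the ratio of effective conductances $C(\eta,B)/C(\eta,\xi)$; see [LP, Chapter 2]. The numerator is at most $\sum_{\sigma\in B}e^{-\beta H(\sigma)}$. A self-avoiding optimal path shows that the denominator is at least $q\,e^{-\beta\Phi(\eta,\xi)}/|\mathcal X|$. Since $B$ is finite, the ratio is exponentially small.

**Proof of (a).** We have $H(\mathbf 1)=M(U_1+U_2-\varepsilon M)<0=H(\mathbf 0)$. By Lemma 5, no other configuration minimises $H$, so $\mathbf 1$ is the unique minimiser. By (11), $V_{\mathbf 0}\le\Gamma$.

Conversely, let $H(\eta)<0$. Repeated use of (12) gives configurations of strictly decreasing energy, which must end at $\mathbf 1$. Hence $\Phi(\eta,\mathbf 1)<6U_1<\Gamma$, and (11) forces $\Phi(\mathbf 0,\eta)\ge\Gamma$. So $V_{\mathbf 0}=\Gamma$. The remaining assertion is (12).

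**Proof of (b).** Apply Fact A and (a).

**Proof of (c).** By (8) and (11), every optimal path from $\mathbf 0$ to $\mathbf 1$ meets $\mathcal P_2$. A trajectory that reaches $\mathbf 1$ before $\mathcal P_2$ must therefore first exceed the energy $\Gamma$. Fact B gives the probability bound.

Now let $\eta=\zeta\cup\{x\}\in\mathcal P_2$ as in (6), so that $H(\zeta)+\Delta=\Gamma$. Remove $x$ by (9), fill the rectangle by Lemma 3, and apply part 3 of Proposition 4. This gives $\Phi(\eta,\mathbf 1)\le\Gamma$. By (11), also $\Phi(\mathbf 0,\eta)\le\Gamma$. Concatenating the two paths gives an optimal path through $\eta$. ∎

## 8. Two complements

### The set $\mathcal P_1$

In our notation, $\mathcal P_1$ consists of the connected configurations in $\Lambda_0$ without free particles that have $(N,r,c)=(n+1,\ell+1,2\ell-1)$ and a $(2\ell-1)\times\ell$ circumscribed rectangle.

The assertion in [BN] that $\mathcal P$ is a gate must be read as "every optimal path meets $\mathcal P$". That is what the proof of Theorem 2.4 there shows, and it is contained in (c). The formal definition of a gate also requires every element to lie on an optimal path. By (c) this holds for $\mathcal P_2$, but it fails for $\mathcal P_1$.

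To see this, delete three corners of a $(2\ell-1)\times(\ell-1)$ rectangle. Attach two horizontal pairs of particles to its top side, away from the corners and with at least two vacant sites between them. The result is in $\mathcal P_1$ and has energy $\Gamma$. Every particle has bonds in both directions, and no vacant site has two opposite occupied neighbours. So every move raises the energy, and no optimal path visits this configuration.

### Subcritical and supercritical droplets

Say that $\eta$ *shrinks* if $\mathbb P_\eta(\tau_{\mathbf 0}<\tau_{\mathbf 1})\to1$, and that it *grows* if $\mathbb P_\eta(\tau_{\mathbf 1}<\tau_{\mathbf 0})\to1$.

**Corollary 7.** *Suppose that $\min\{\Phi(\eta,\mathbf 0),\Phi(\eta,\mathbf 1)\}<\Gamma$. Then $\eta$ grows if it is dense, and shrinks otherwise. In particular, an $a\times b$ rectangle*

- *shrinks if $b\le\ell-1$ and $a\le2\ell-1$, or if $b=\ell$ and $\ell\le a\le2\ell-3$;*
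- *grows if $b=\ell$ and $a\ge2\ell-2$.*

*Proof.* By Proposition 2, no path of height less than $\Gamma$ joins a dense configuration to a non-dense one. Fact B gives the first assertion, and Proposition 4 gives the examples. ∎

The last case includes the Wulff rectangle $\lceil U_1/\varepsilon\rceil\times\ell$, which is therefore supercritical.

Theorem 2.5 of [BN] asserts shrinking for all rectangles contained in a $(2\ell-3)\times\ell$ or a $(2\ell-1)\times(\ell-1)$ rectangle. It asserts growth for all rectangles containing a $(2\ell-2)\times\ell$ rectangle. The former are non-dense and the latter are dense, so Corollary 7 gives these conclusions whenever its hypothesis holds.

The argument in [BN, Section 5.2] rests on the claim that this hypothesis holds for all those rectangles, and that claim is incorrect. For example, $h(2\ell-2,b)$ increases linearly in $b$, so in a large box a tall rectangle already has energy above $\Gamma$. Such initial states need a different argument, and I make no claim about them.
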